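# Sharp convergence bounds for MALA with superquadratic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a superquadratic potential, the Metropolis-adjusted Langevin algorithm (MALA) has no spectral gap. Bou-Rabee, Hairer and Vanden-Eijnden proved that with step size $h$ it still converges exponentially fast, up to an error $\exp(-ch^{-1/4})$. Under weaker assumptions, we reduce the error after $n$ steps to $\exp(-c/h-c\sqrt{h^{-1}\log n})$ and show that this is optimal. The exponential rate can be any number below the spectral gap of the diffusion. We also determine the rate of convergence at every fixed step size, which is always slower than any power of $n$. For potentials asymptotic to $|x|^p/p$, we find the exact constants in the exponent.

## 1. Setting and known results

Let $\mu(dx)=\rho(x)\,dx$ be the probability measure on $\mathbb R^d$ with $\rho\propto e^{-U}$. Put $T_hx=x-h\nabla U(x)$ and $\omega_h=(4\pi h)^{-d/2}$. MALA proposes $y=T_hx+\sqrt{2h}\,\xi$ with $\xi$ standard Gaussian, so the proposal density is $q_h(x,y)=\omega_he^{-|y-T_hx|^2/4h}$. Its kernel is
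$$P_h(x,dy)=m_h(x,y)\,dy+r_h(x)\delta_x(dy),\qquad m_h=\omega_he^{-\Phi_h},$$
where $r_h(x)<1$ is the rejection probability and
$$\Phi_h(x,y)=\max\Big\{\frac{|y-T_hx|^2}{4h},\ U(y)-U(x)+\frac{|x-T_hy|^2}{4h}\Big\}.$$
The function $\rho(x)m_h(x,y)=\min\{\rho(x)q_h(x,y),\rho(y)q_h(y,x)\}$ is symmetric, so $P_h$ is $\mu$-reversible. We study
$$D_h(n,x)=\|P_h^n(x,\cdot)-\mu\|_{\rm TV}=\sup_S|P_h^n(x,S)-\mu(S)|,$$
which is nonincreasing in $n$. An inverse temperature $\beta$ is absorbed by replacing $(U,h)$ with $(\beta U+1,h/\beta)$.

Roberts and Tweedie [13] showed that $D_h(n,x)\to0$, and that MALA is not geometrically ergodic when $|\nabla U(x)|/|x|\to\infty$. The reference quantitative result in this regime is the following.

**Theorem** (Bou-Rabee, Hairer, Vanden-Eijnden [3, Theorem 3.1]). *Let $U\ge1$ be $C^4$ and superquadratic. Suppose that its Hessian is bounded below, that its first four derivatives are $O(U)$, and that $\Delta U\le c_1|\nabla U|^2-c_2U$ at infinity, with $0<c_1<1$ and $c_2>0$. Then there are $\bar\delta<1$ and $\theta>0$ such that, for $x$ in a fixed sublevel set of $U$, small $h$ and all $k$,*
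$$D_h(k\lfloor1/h\rfloor,x)\le Ce^{\theta U(x)}\big(\bar\delta^{\,k}+e^{-c/h^{1/4}}\big).\tag{1}$$

The authors describe the power $1/4$ as sharp under their assumptions.

Durmus and Moulines [7] removed the second term of (1) for a class of potentials with bounded Hessian. The mixing-time and spectral-gap bounds of [6, 8, 12, 16] also assume a globally Lipschitz gradient, which excludes superquadratic potentials. The localized coupling and conductance methods of [4, 9, 15] need only local smoothness, and leave an error from the exterior of a fixed domain. General lower bounds in terms of holding probabilities appear in [1, 5]. Power [11] treats steep potentials for random-walk Metropolis. I know of no earlier improvement of the exponent in (1) for the class of [3], and of no determination of the long-time rate in that class.

## 2. New results

For $a\in(0,1]$ consider the following hypothesis.

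**(H$_a$)** $U\in C^2$, $U\ge1$, $U(x)/|x|^2\to\infty$ as $|x|\to\infty$, and for some $L\ge1$,
$$-L\,U^{a-1}I\le\nabla^2U\le L\,U^aI.$$

The assumptions of [3] imply (H$_1$), and so does each (H$_a$). The lower Hessian bound is automatic if $U$ is convex outside a compact set. For example, the double well $1+(|x|^2-1)^2/4$ satisfies (H$_{1/2}$).

Let $\lambda$ be the $L^2(\mu)$ spectral gap of the diffusion $dY=-\nabla U(Y)\,dt+\sqrt2\,dB$. It is positive (Section 4). Constants $c,C>0$ may depend on $U$ and $d$; we do not track the dimension.

**Theorem 1 (all times, small steps).** *Assume (H$_a$) and put*
$$\Theta_a(h,n)=h^{-1/a}+\Big(\frac{\log n}{h}\Big)^{1/(1+a)}.$$

*(a) For every $\lambda'\in(0,\lambda)$ there are $C,c,h_0>0$ such that*
$$D_h(n,x)\le C\sqrt{U(x)}\;e^{-\lambda'nh}+e^{-c\,\Theta_a(h,n)}\tag{2}$$
*for all $h\le h_0$, all $n\ge1$ and all $x$ with $U(x)\le ch^{-1/a}$.*

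*(b) The conclusion of (a) is false for every $\lambda'>\lambda$.*

*(c) Let $U=\cosh|x|$ if $a=1$, and let $U=1+|x|^p/p$ with $p=2/(1-a)$ if $a<1$. Then $D_h(n,0)\ge e^{-C\Theta_a(h,n)}$ for all small $h$ and all $n\ge1$.*

The potential $\cosh|x|$ satisfies all the assumptions of [3]. So **the optimal power in (1) is $1$, not $1/4$**. In addition, the error term in (2) tends to zero as $n\to\infty$, the prefactor is $\sqrt U$ instead of $e^{\theta U}$, and the initial energy may be of order $1/h$.

For the next result, put $U_*(s)=\min\{U(y):|\nabla U(y)|^2\ge s\}$.

**Theorem 2 (any fixed step).** *Assume (H$_1$). Fix $h>0$, $x\in\mathbb R^d$ and $\eta\in(0,1)$. For all large $n$,*
$$(1-\eta)\,U_*\Big(\frac{(4-\eta)\log n}{h}\Big)\le-\log D_h(n,x)\le(1+\eta)\,U_*\Big(\frac{(4+\eta)\log n}{h}\Big).$$
*Moreover $U_*(s)=o(s)$, so $D_h(n,x)=n^{-o(1)}$.*

Thus MALA has no polynomial rate of convergence for any potential in the class of [3]. For $U=\cosh|x|$, the theorem gives $-\log D_h(n,x)\sim2\sqrt{h^{-1}\log n}$. If instead
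$$\nabla U(x)=|x|^{p-2}x+o(|x|^{p-1})\quad\text{as }|x|\to\infty,\qquad p>2,\tag{3}$$
it gives
$$-\log D_h(n,x)\sim\frac1p\Big(\frac{4\log n}{h}\Big)^{p/(2p-2)}.$$

Under (3) we also obtain exact constants as $h\to0$. Let $V(z)=|z|^p/p$ and $Tz=z-\nabla V(z)$, and define
$$\Phi(z,w)=\max\Big\{\frac{|w-Tz|^2}4,\ V(w)-V(z)+\frac{|z-Tw|^2}4\Big\},$$
$$J(z)=\min_w\Phi(z,w),\qquad\Psi(\tau)=\inf\{V(z):J(z)>\tau\}.$$
The function $\Psi$ is nondecreasing, so it has at most countably many discontinuities.

**Theorem 3 (exact exponents).** *Assume (3) and (H$_a$) with $a=1-2/p$. Fix $x$, put $\varepsilon=h^{p/(p-2)}$, and let $h\to0$ with $n=n(h)$.*

*(a) If $\varepsilon\log n\to\tau\in(0,\infty)$ and $\Psi$ is continuous at $\tau$, then $-\varepsilon\log D_h(n,x)\to\Psi(\tau)$.*

*(b) Let $p\ge4$. If $\varepsilon\log n\to0$ and $nh\varepsilon\to\infty$, then*
$$-\varepsilon\log D_h(n,x)\to\Psi(0)=\tfrac1p\,s_p^{\,p/(p-2)},$$
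*where $s_p$ is the unique root in $(0,1]$ of $\ ps\,(1+(1-s)^{p-1})^2=4(1-(1-s)^p)$.*

For $p=4$ we have $s_4=1$. So for the double well above, in any dimension,
$$D_h(n,x)=\exp\Big(-\frac{1+o(1)}{4h^2}\Big)\qquad\text{when }h^{-3}\ll n\le e^{o(h^{-2})}.$$
The obstruction lies at $h|x|^2=1$, before the Euler stability threshold $h|x|^2=2$.

**Method and credit.** As in [3], we restrict the chain to a sublevel set and compare it with the diffusion. Unlike [3], we need that comparison only on fixed compact sets. At high energy we use a one-sided bound on the acceptance ratio, based on the standard co-coercivity inequality for convex functions.

For long times we use weak Poincaré inequalities [14, 1], derived from a Lyapunov function as in [2, 1]. We transfer them from MALA with a smaller, energy-dependent step. Metropolis kernels at different scales are also compared in [10]. The lower bounds use holding probabilities, as in [1, 5, 13].

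## 3. One step of the chain

From now on (H$_a$) is in force. Put $R(x)=U(x)^{(1-a)/2}\ge1$.

**Lemma 4.**

1. $|\nabla U|^2\le2LU^{1+a}$.
2. $|\nabla U(x)|^2/U(x)\to\infty$ as $|x|\to\infty$.
3. $U(x+v)\le U(x)e^{\sqrt{2L}|v|/R(x)}$ for all $x,v$. There is $c_0>0$ such that $\frac12\le U(x+v)/U(x)\le2$ whenever $|v|\le c_0R(x)$.
4. $\mu(U>E)\le CE^{d/2}e^{-E}$ for $E\ge1$.

*Proof.* (1) Let $g=\nabla U(x)\neq0$, $\Lambda=LU(x)^a$ and $\phi(t)=U(x-tg)$. As long as $\phi\le\phi(0)$, we have $\phi'(t)\le-(1-\Lambda t)|g|^2$. So this bound persists on $[0,1/\Lambda]$, and $0\le\phi(1/\Lambda)\le U(x)-|g|^2/(2\Lambda)$.

(2) Since $\nabla^2U\ge-LI$, we have $|x||\nabla U(x)|\ge U(x)-U(0)-L|x|^2/2\ge U(x)/2$ for large $|x|$. Hence $|\nabla U|^2/U\ge U/(4|x|^2)\to\infty$.

(3) By part 1, $|\nabla\log U|\le\sqrt{2L}/R$. This is at most $\sqrt{2L}/R(x)$ where $U\ge U(x)$, and at most $2\sqrt L/R(x)$ where $U\ge U(x)/2$. Integrate along the segment from $x$ to $x+v$.

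(4) The set $\{U\le t\}$ has volume at most $Ct^{d/2}$. Sum over the shells $\{E+j<U\le E+j+1\}$. ∎

**Lemma 5.** *There are $\delta_0\in(0,1)$ and $C$ such that, whenever $hU(x)^a\le\delta_0$,*
$$r_h(x)\le\tfrac12,\qquad P_hU(x)\le U(x)-\tfrac h2|\nabla U(x)|^2+ChU(x)^a.$$
*Also, $r_h=o(h)$ as $h\to0$, uniformly on compact sets.*

*Proof.* Write $\delta=hU(x)^a\ge h$, $R=R(x)$ and $g=\nabla U(x)$. Put
$$v=-hg+\sqrt{2h}\,\xi,\qquad y=x+v,\qquad w=\nabla U(y)-g.$$
The proposal $y$ is accepted with probability $\alpha=\min(1,e^{-G})$, where
$$\begin{aligned}G&=U(y)-U(x)+\frac{|x-T_hy|^2-|y-T_hx|^2}{4h}\\&=\big[U(y)-U(x)-\langle\nabla U(y),v\rangle\big]+\sqrt{h/2}\,\langle\xi,w\rangle+\frac h4|w|^2.\end{aligned}\tag{4}$$
By Lemma 4(1),
$$|v|/R\le C(\delta+\sqrt h\,|\xi|).\tag{5}$$
Let $\Omega=\{|\xi|\le h^{-1/4}\}$, so that $\mathbb P(\Omega^c)\le Ch^2$. If $\delta_0$ is small, then $|v|\le c_0R$ on $\Omega$.

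*Acceptance.* Work on $\Omega$. Put $\kappa=2L/R^2$ and $\Lambda=4LU(x)^a\ge\kappa$. On the ball of radius $c_0R$ about $x$, the function $f=U+\frac\kappa2|\cdot|^2$ satisfies $0\le\nabla^2f\le\Lambda I$.

Let $\tilde w=\nabla f(y)-\nabla f(x)=w+\kappa v$. Since $|\tilde w|\le\Lambda|v|$, the point $z=x+\tilde w/\Lambda$ lies in that ball. Hence
$$f(y)+\langle\nabla f(y),z-y\rangle\le f(z)\le f(x)+\langle\nabla f(x),z-x\rangle+\tfrac\Lambda2|z-x|^2.$$
Rearranging, and using $|\tilde w|^2\ge\frac12|w|^2-\kappa^2|v|^2$, we see that the bracket in (4) is at most
$$-\frac{|\tilde w|^2}{2\Lambda}+\frac\kappa2|v|^2\le-\frac{|w|^2}{4\Lambda}+\kappa|v|^2.$$
We may assume $h\Lambda=4L\delta\le\frac12$. Then, on $\Omega$,
$$G\le-\frac{|w|^2}{8\Lambda}+\sqrt{h/2}\,|\xi||w|+\kappa|v|^2\le h\Lambda|\xi|^2+\kappa|v|^2\le C\delta(1+|\xi|^2).\tag{6}$$
Since $1-\alpha\le\min(1,G^+)$, it follows that $\mathbb E[(1-\alpha)^2]\le C\delta^2$. In particular $r_h(x)\le\frac12$ if $\delta_0$ is small.

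*Drift.* Taylor's formula and Lemma 4(3) give, for every $\xi$,
$$U(y)-U(x)\le\langle g,v\rangle+LU(x)^a|v|^2e^{\sqrt{2L}|v|/R}.$$
Multiply by $\alpha$ and take expectations. Using $\mathbb E\langle g,v\rangle=-h|g|^2$, Cauchy–Schwarz and (5),
$$\begin{aligned}P_hU(x)-U(x)&\le-h|g|^2+C\delta|g|(h|g|+\sqrt h)+CU(x)^a(h^2|g|^2+h)\\&\le-(1-C\delta)h|g|^2+C\delta.\end{aligned}$$
Decreasing $\delta_0$ gives the drift bound.

*Compact sets.* Let $x$ range over a compact set and let $|\xi|\le t$. By uniform continuity of $\nabla^2U$, the three terms in the second line of (4) are
$$-h\langle\xi,\nabla^2U(x)\xi\rangle+o(h),\qquad h\langle\xi,\nabla^2U(x)\xi\rangle+o(h),\qquad O(h^2).$$
So $G=o(h)$ uniformly. Together with (6), this gives
$$\limsup_{h\to0}\,\sup_x r_h(x)/h\le C\,\mathbb E[1+|\xi|^2;\,|\xi|>t].$$
Let $t\to\infty$. ∎

**The restricted chain.** Let $S_E=\{U\le E\}$. Let $P_{h,E}$ be MALA on $S_E$ with all proposals outside $S_E$ rejected. It is reversible for $\mu_E=\mu(\cdot\mid S_E)$. The additional rejections only remove moves that increase $U$, so $P_{h,E}U\le P_hU$ on $S_E$.

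By Lemmas 5 and 4(2), for each $\gamma>0$ there are a constant $b_\gamma\ge1$ and a closed ball $K_\gamma$ such that
$$P_{h,E}U(x)\le(1-\gamma h)U(x)+b_\gamma h\mathbf 1_{K_\gamma}(x)\qquad\text{if }x\in S_E\text{ and }hU(x)^a\le\delta_0.\tag{7}$$

**The first accepted move.** Let $\nu_x$ be the law of the first accepted move from $x$, and write $r=r_h(x)$. By reversibility,
$$\varphi_x(y):=\frac{d\nu_x}{d\mu}(y)=M_h(x)e^{-\Phi_h(y,x)}\le M_h(x),\qquad M_h(x):=\frac{\omega_h}{\rho(x)(1-r)}.\tag{8}$$
In particular $M_h(x)\ge1$. If $hU(x)^a\le\delta_0$, then $M_h(x)\le Ch^{-d/2}e^{U(x)}$. Conditioning on the time of the first accepted move gives
$$P_h^n(x,\cdot)=r^n\delta_x+\sum_{j=0}^{n-1}r^j(1-r)\,\nu_xP_h^{n-1-j}.\tag{9}$$

## 4. Relaxation at the rate of the diffusion

Let $Q_t$ be the semigroup of the diffusion, with generator $\mathcal L=\Delta-\nabla U\cdot\nabla$. By Lemma 4(2), after enlarging $b_\gamma$ and $K_\gamma$,
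$$\mathcal LU\le-\gamma U+b_\gamma\mathbf 1_{K_\gamma}.\tag{10}$$
Conjugation by $e^{-U/2}$ turns $-\mathcal L$ into $-\Delta+\mathcal V$, where $\mathcal V=\frac14|\nabla U|^2-\frac12\Delta U$ tends to infinity. So the spectrum is discrete. The kernel of $\mathcal L$ consists of the constants, and therefore $\lambda>0$. Since $\mathcal V$ is bounded below, the Feynman–Kac formula and Cauchy–Schwarz give
$$|Q_1f(x)|\le Ce^{U(x)/2}\|f\|_{L^2(\mu)}.\tag{11}$$

Call a family of levels $E_h\to\infty$ (as $h\to0$) *admissible* if for every $\gamma>0$ and all sufficiently small $h$,
$$P_{h,E_h}U\le(1-\gamma h)U+b_\gamma h\quad\text{on }S_{E_h}.$$
By (7), the levels $E_h=(\delta_0/h)^{1/a}$ are admissible.

**Proposition 6.** *Let $E_h$ be admissible and $0<\lambda'<\lambda$. For small $h$, all $x\in S_{E_h}$ and all $n$,*
$$D_h(n,x)\le C\sqrt{U(x)}\,e^{-\lambda'nh}+CM_h(x)\,h^{-1}E_h^{1+d/2}e^{-E_h}.$$

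*Proof.* Write $E=E_h$, $\bar P=P_{h,E}$, $W=\sqrt U$ and $\|\nu\|_W=\int W\,d|\nu|$.

*Step 1: the diffusion.* We show that
$$\|Q_t(x,\cdot)-\mu\|_W\le CW(x)e^{-\lambda t}.\tag{12}$$
Let $|f|\le W$ and $\bar f=f-\mu(f)$, so that $|\bar f|\le CW$. On $K_{2\lambda}$ we have $|Q_s\bar f|\le Ce^{-\lambda s}$. This follows from (10) for $s\le1$, and from (11) and the spectral gap for $s\ge1$.

Outside $K_{2\lambda}$ we have $\mathcal LW\le\mathcal LU/(2W)\le-\lambda W$. Let $\sigma$ be the minimum of $t$ and the hitting time of $K_{2\lambda}$. The strong Markov property and optional stopping give
$$|Q_t\bar f(x)|\le\mathbb E_x|Q_{t-\sigma}\bar f(Y_\sigma)|\le Ce^{-\lambda t}\,\mathbb E_x[e^{\lambda\sigma}W(Y_\sigma)]\le Ce^{-\lambda t}W(x).$$

*Step 2: local approximation.* Fix $t_0>0$. Put $N=\lceil t_0/h\rceil$ and $\Delta_x=\bar P^N(x,\cdot)-Q_{Nh}(x,\cdot)$. We show that $|\Delta_x|(\mathbb R^d)\to0$ as $h\to0$, locally uniformly in $x$.

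Let $Z$ be the interpolated Euler scheme,
$$dZ_s=-\nabla U(Z_{h\lfloor s/h\rfloor})\,ds+\sqrt2\,dB_s,\qquad Z_0=x.$$
Fix a large level $E'$. Stop each of $Y$ and $Z$ at time $Nh$ or on leaving $\{U<E'\}$, whichever comes first. Up to this time $\sigma$ the drifts are bounded. By Girsanov's theorem, the relative entropy of the stopped law of $Z$ with respect to that of $Y$ is
$$\tfrac14\,\mathbb E\int_0^\sigma|\nabla U(Z_s)-\nabla U(Z_{h\lfloor s/h\rfloor})|^2ds=O(h).$$
By Pinsker's inequality, the two stopped laws are $O(\sqrt h)$ apart in total variation. By (10), $Y$ leaves $\{U<E'\}$ by time $Nh$ with probability at most $(U(x)+b_1(t_0+1))/E'$.

Drive the chain $\bar P$ with the same noise as $Z$. Once $E\ge E'$, the chain agrees with $(Z_{kh})$ until $Z$ exits, except on an event of probability at most $N\sup_{S_{E'}}r_h$. This is $o(1)$ by Lemma 5. Let $h\to0$ and then $E'\to\infty$. The same argument applies with $P_h$ in place of $\bar P$.

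*Step 3: contraction.* By Cauchy–Schwarz, admissibility and (10), for each $\gamma$ and small $h$,
$$\frac{\|\Delta_x\|_W^2}{U(x)}\le|\Delta_x|(\mathbb R^d)\,\frac{\bar P^NU(x)+Q_{Nh}U(x)}{U(x)}\le2|\Delta_x|(\mathbb R^d)\Big(e^{-\gamma t_0}+\frac{b_\gamma}{\gamma U(x)}\Big).$$
Taking $\gamma$ large makes this arbitrarily small outside a compact set, and Step 2 applies on that set. So $\sup_{x\in S_E}\|\Delta_x\|_W/W(x)\to0$.

By (12), we can therefore fix $t_0$ so large that, for small $h$,
$$\|\bar P^N(x,\cdot)-\mu\|_W\le e^{-\lambda'(t_0+1)}W(x)\qquad(x\in S_E).$$
Integrating against a signed measure $\nu$ on $S_E$ of total mass zero gives $\|\nu\bar P^N\|_W\le e^{-\lambda'Nh}\|\nu\|_W$. Iterate with $\nu=\delta_x-\mu_E$, and use monotonicity of total variation between multiples of $N$. This yields
$$\|\bar P^n(x,\cdot)-\mu_E\|_{\rm TV}\le CW(x)e^{-\lambda'nh}.$$

*Step 4: removing the restriction.* The chains $P_h$ and $\bar P$ can be coupled to agree until the first one leaves $S_E$. By (8) and (9), this happens within $n$ steps with probability at most $nM_h(x)\mu(U>E)$. Also $\|\mu_E-\mu\|_{\rm TV}=\mu(U>E)$. Therefore
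$$D_h(n,x)\le CW(x)e^{-\lambda'nh}+(1+nM_h(x))\,\mu(U>E).$$
By Lemma 4(4), this proves the claim for $n\le n_0=\lceil E/(\lambda'h)\rceil$. For $n>n_0$, use $D_h(n,x)\le D_h(n_0,x)$ and $W(x)e^{-\lambda'n_0h}\le\sqrt E\,e^{-E}$. ∎

## 5. Long times

Write $K=K_1$ and $b=b_1$. The Dirichlet form of MALA is
$$\mathcal E_h(f)=\langle f,(I-P_h)f\rangle_\mu=\tfrac12\iint(f(x)-f(y))^2\rho(x)m_h(x,y)\,dx\,dy.$$
Let $\mathcal E_{h,E}\le\mathcal E_h$ denote the same integral over $S_E\times S_E$. Put $\zeta_h=\mu(K)\inf_{x,y\in K}m_h(x,y)/\rho(y)>0$. The formula for $m_h$ shows that $\zeta_h\ge e^{-C/h}$ for $h\le1$.

We use inequalities of the following form, with $A\ge1$:
$$\int_{S_E}f^2d\mu\le A\Big(\mathcal E_h(f)+\int_Kf^2d\mu\Big)\quad\text{for all bounded }f.\tag{13}$$

**Lemma 7.** *Suppose (13) holds. Put $A'=A(1+1/\zeta_h)$ and $k=\lfloor n/3\rfloor$. Then, for every $x$,*
$$D_h(n,x)\le r_h(x)^k+M_h(x)\big(e^{-k/A'}+10\,\mu(U>E)\big).$$

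*Proof.* Write $P=P_h$ and $\epsilon=\mu(U>E)$. Norms and inner products are in $L^2(\mu)$. Let $|f|\le1$ and $\mu(f)=0$.

If $f_K$ is the $\mu$-average of $f$ over $K$, then $\mathcal E_h(f)\ge\zeta_h\int_K(f-f_K)^2d\mu$. Applying (13) to $f-f_K$ gives
$$\|f\|^2\le\|f-f_K\|^2\le A'\langle f,(I-P)f\rangle+4\epsilon.$$
Next, $\langle f,(I+P)f\rangle=\frac12\iint(f(x)+f(y))^2\mu(dx)P(x,dy)$ dominates both $\mathcal E_h(|f|)$ and $\zeta_h\int_Kf^2d\mu$. Applying (13) to $|f|$ gives
$$\|f\|^2\le A'\langle f,(I+P)f\rangle+\epsilon.$$
The functions $f_\pm=(f\pm Pf)/2$ are also centred and bounded by $1$. Apply the first inequality to $f_+$ and the second to $f_-$:
$$\|f\|^2\le2\|f_+\|^2+2\|f_-\|^2\le A'\big(\|f\|^2-\|Pf\|^2\big)+10\epsilon.$$
Iteration yields $\|P^kf\|^2\le e^{-k/A'}+10\epsilon$.

Since $|\varphi_x-1|\le M_h(x)$, every Borel set $S$ satisfies
$$|\nu_xP^{2k}(S)-\mu(S)|=\big|\langle P^k(\varphi_x-1),P^k(\mathbf 1_S-\mu(S))\rangle\big|\le M_h(x)(e^{-k/A'}+10\epsilon).$$
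In (9), the terms with $j<k$ have $n-1-j\ge2k$. The remaining terms have total mass $r_h(x)^k$. ∎

**Lemma 8.** *Let $h>0$, $E\ge\min U$ and $\Gamma(E)=\sup_{S_E}|\nabla U|^2$.*

1. *If $hE^a\le\delta_0$, then (13) holds with $A=b+1/h$.*
2. *If $hE^a\ge\delta_0$, then (13) holds with $A=C(1+h)^{d/2}E^{1+d/2}e^{h\Gamma(E)/4}$.*

*Proof.* (1) By symmetry,
$$\int_{S_E}f^2\,\frac{U-P_{h,E}U}{U}\,d\mu=\frac12\iint_{S_E^2}\Big(\frac{f(x)^2}{U(x)}-\frac{f(y)^2}{U(y)}\Big)(U(x)-U(y))\,\rho(x)m_h(x,y)\,dx\,dy.$$
By the AM–GM inequality, the product of the two differences is at most $(f(x)-f(y))^2$. So (7) with $\gamma=1$ gives
$$\int_{S_E}f^2d\mu\le h^{-1}\mathcal E_{h,E}(f)+b\int_Kf^2d\mu.\tag{14}$$

(2) Put $\tilde h=\delta_0E^{-a}\le h$. In the formula
$$q_h(x,y)=\omega_h\exp\Big(-\frac{|y-x|^2}{4h}-\frac12\langle y-x,\nabla U(x)\rangle-\frac h4|\nabla U(x)|^2\Big),$$
the middle term does not depend on $h$. Hence $q_{\tilde h}\le(h/\tilde h)^{d/2}e^{h\Gamma(E)/4}q_h$ on $S_E\times S_E$, and consequently
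$$\mathcal E_{\tilde h,E}\le(h/\tilde h)^{d/2}e^{h\Gamma(E)/4}\,\mathcal E_{h,E}.$$
Now apply (14) with step $\tilde h$. ∎

**Proof of Theorem 1(a).** Let $E_h=(\delta_0/h)^{1/a}$ and $U(x)\le E_h/2$. Then $r_h(x)\le\frac12$ and $M_h(x)\le Ch^{-d/2}e^{E_h/2}$. For small $h$, Proposition 6 gives
$$D_h(n,x)\le C\sqrt{U(x)}\,e^{-\lambda'nh}+e^{-E_h/3}.$$
This proves (2) when $\log n\le C_1h^{-1/a}$, for any fixed $C_1\ge L$, because then $\Theta_a\le(1+C_1)h^{-1/a}$.

Suppose $\log n>C_1h^{-1/a}$, and put $E=(\log n/(Lh))^{1/(1+a)}$. Then
$$E_h\le h^{-1/a}\le E\le\log n,\qquad\Theta_a\le(1+L)E.$$
By Lemma 4(1), $h\Gamma(E)/4\le\frac12\log n$. If $C_1$ is large enough, then $1/\zeta_h\le n^{1/8}$. So Lemma 8(2) gives $A'\le n^{3/4}$ for small $h$. Lemma 7 now yields, for small $h$,
$$D_h(n,x)\le2^{-k}+CE^{d/2}e^{E/2}\big(e^{-kn^{-3/4}}+E^{d/2}e^{-E}\big)\le e^{-E/3}.\qquad∎$$

**Proof of Theorem 1(b).** Suppose (2) holds with rate $\lambda'$. Take $h=t/n$ and let $n\to\infty$. Step 2 of Proposition 6 gives $\|Q_t(x,\cdot)-\mu\|_{\rm TV}\le C\sqrt{U(x)}\,e^{-\lambda't}$ for all $x$ and $t>0$. Hence $\langle f,Q_tf\rangle\le C_fe^{-\lambda't}$ for every bounded centred $f$. Such functions are dense among the centred functions in $L^2(\mu)$, so the spectral theorem gives $\lambda'\le\lambda$. ∎

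## 6. Lower bounds, and the proof of Theorem 2

Put $I_h(y)=\inf_z\Phi_h(y,z)\ge0$. A point where $I_h$ is large is hard to leave and, by reversibility, hard to reach.

**Lemma 9.** *For all $h>0$, $n\ge1$, $x\in\mathbb R^d$ and $\vartheta\in(0,1)$,*
$$D_h(n,x)\ge\tfrac12\,\mu\big\{y:(1-\vartheta)I_h(y)\ge\log\big(2nM_h(x)\vartheta^{-d/2}\big)\big\}.$$

*Proof.* We have $\Phi_h(y,z)\ge(1-\vartheta)I_h(y)+\vartheta|z-T_hy|^2/4h$. Integrating $m_h(y,z)$ in $z$ gives
$$1-r_h(y)\le\vartheta^{-d/2}e^{-(1-\vartheta)I_h(y)}.$$
By (8), $\varphi_x\le M_h(x)e^{-I_h}$. The $\mu$-density of $\nu_xP_h^i$ is $P_h^i\varphi_x$. A chain started at $y$ moves within $i$ steps with probability at most $i(1-r_h(y))$. So for $i<n$,
$$P_h^i\varphi_x(y)\le\varphi_x(y)+i(1-r_h(y))M_h(x)\le nM_h(x)\vartheta^{-d/2}e^{-(1-\vartheta)I_h(y)}.$$
Let $S$ be the set in the statement with the point $x$ removed. Then (9) gives $P_h^n(x,S)\le\frac12\mu(S)$. ∎

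**Proof of Theorem 1(c).** Here $U(x)=u(|x|)$, where $u'$ is increasing and convex and $u'(0)=0$. In particular $u'(2t)\ge2u'(t)$.

Fix $y\ne0$ and put $\sigma=h|\nabla U(y)|$. Suppose some $z$ satisfies both $|z-T_hy|\le\sigma/4$ and $|y-T_hz|\le\sigma/4$. Adding the two vectors gives $|\nabla U(y)+\nabla U(z)|\le\frac12|\nabla U(y)|$. This forces $\langle y,z\rangle<0$ and $|z|\le2|y|$, so $|y|\le|z-y|\le3|y|$. Also $\frac34\sigma\le|z-y|\le\frac54\sigma$. Hence $\sigma/|y|\in[\frac45,4]$. By the definition of $\Phi_h$, we conclude that
$$I_h(y)\ge\frac h{64}|\nabla U(y)|^2-U(y)\qquad\text{whenever }\frac{h|\nabla U(y)|}{|y|}\notin\big[\tfrac45,4\big].\tag{15}$$

For large $t$, consider the shell $O_t=\{t\le U\le2t\}$. Its volume is at least $c$, and $|\nabla U|^2\ge cU^{1+a}$ on it. On $O_t$, the ratio $|\nabla U(y)|/|y|$ is comparable to $t^a$ if $a<1$, and to $t/\log t$ if $a=1$. So there is a constant $C_2>1$ such that, for large $t$, the infimum of this ratio on $O_{C_2t}$ exceeds five times its supremum on $O_t$. Thus, whatever $h$ is, (15) applies throughout at least one of these two shells.

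Take $t=C_1\Theta_a(h,n)$ with $C_1$ large. On that shell $hU^a\ge C_1^a$, so
$$I_h\ge chU^{1+a}\ge cC_1\big(h^{-1/a}+\log n\big),$$
with $c$ independent of $C_1$. Since $M_h(0)\le Ch^{-d/2}$, for $C_1$ large the shell lies in the set of Lemma 9 with $\vartheta=\frac12$. Its $\mu$-measure is at least $ce^{-2C_2t}$. ∎

**Proof of Theorem 2.** Clearly $U_*(s)\to\infty$. For large $s$ there is a point $y$ with $|\nabla U(y)|^2=s$, so Lemma 4(2) gives $U_*(s)=o(s)$.

*Upper bound on $D_h$.* Put $s=(4-\eta)h^{-1}\log n$ and $E=U_*(s)-1$. Then $\Gamma(E)\le s$ and $E=o(\log n)$. By Lemma 8(2), $A'\le n^{1-\eta/8}$ for large $n$. The terms $r_h(x)^k$ and $e^{-k/A'}$ in Lemma 7 are then smaller than $e^{-E}$. So for large $n$,
$$D_h(n,x)\le C_{h,x}E^{d/2}e^{-E}\le e^{-(1-\eta)U_*(s)}.$$

*Lower bound on $D_h$.* We first show that, with $h$ fixed,
$$I_h(y)\ge(1-o(1))\,\tfrac h4|\nabla U(y)|^2\qquad\text{as }|y|\to\infty.\tag{16}$$
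Write $g=\nabla U(y)$. By Lemma 4(2), $U(y)=o(|g|^2)$, and hence $|y|=o(|g|)$. Fix $\theta\in(0,\frac12)$ and let $|y|$ be large.

- If $|z|\le\theta h|g|$, the first entry of $\Phi_h(y,z)$ is at least $(1-2\theta)^2h|g|^2/4$.
- If $|z|>\theta h|g|$, the second entry is at least $U(z)-U(y)\ge h|g|^2$, because $U(z)/|z|^2\to\infty$.

This proves (16).

Now put $s=(4+\eta)h^{-1}\log n$ and $E=U_*(s)$. Let $O$ be the ball of radius $1/E$ about a minimizer in the definition of $U_*(s)$. By Lemma 4, $\nabla U$ and $\nabla^2U$ are $O(E)$ on this ball, so $U$ and $\nabla U$ vary by $O(1)$ on it. Thus $\mu(O)\ge cE^{-d}e^{-E}$, and (16) gives $I_h\ge(1+\eta/5)\log n$ on $O$ for large $n$.

Apply Lemma 9 with $\vartheta$ so small that $(1-\vartheta)(1+\eta/5)>1$. For large $n$ it gives $D_h(n,x)\ge\frac12\mu(O)\ge e^{-(1+\eta)E}$. ∎

## 7. Proof of Theorem 3

Put $\ell=h^{-1/(p-2)}$, so that $\varepsilon=\ell^{-p}=h/\ell^2=h^{1/a}$. By (3), $U(x)\sim|x|^p/p$ at infinity. As $h\to0$ we have, locally uniformly,
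$$\varepsilon U(\ell z)\to V(z),\qquad\ell^{-1}T_h(\ell z)\to Tz,\qquad\varepsilon\Phi_h(\ell z,\ell w)\to\Phi(z,w).\tag{17}$$
For bounded $z$, the first entry of the maximum confines the infimum over $w$ to a fixed ball. So $J$ is continuous, and $\varepsilon I_h(\ell z)\to J(z)$ locally uniformly. Applying (16) to $1+V$ with step $1$ shows that $J\to\infty$ at infinity, so $\Psi$ is finite.

Since $x$ is fixed, $r_h(x)\le\frac12$ for small $h$ and $\varepsilon\log M_h(x)\to0$. Put $\theta_0=\delta_0^{1/a}$. Then $hU^a\le\delta_0$ is equivalent to $U\le\theta_0/\varepsilon$.

**Step 1: the lower bound on $D_h$.** Suppose $\varepsilon\log n\to\tau\ge0$, and let $J(z)>\tau$. Take $\vartheta$ small and a small ball $O$ about $z$. For small $h$, the set in Lemma 9 contains $\ell O$. So $\limsup(-\varepsilon\log D_h)\le\sup_OV$. Shrinking $O$ and optimizing over $z$ gives
$$\limsup_{h\to0}\big(-\varepsilon\log D_h(n,x)\big)\le\Psi(\tau).\tag{18}$$

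**Step 2: a nearly optimal move can be chosen downhill.** We claim that
$$J(z)=\inf_{|w|<|z|}\Phi(z,w)\qquad(z\ne0).\tag{19}$$
Write $s=|z|^{p-2}$, so that $Tz=(1-s)z$. Let $w_0=z$ if $s\le1$, and $w_0=-z$ otherwise. Both entries of $\Phi(z,w_0)$ equal $(|z|-|Tz|)^2/4$. Now let $|w|\ge|z|$.

- If $s\le2$, then $|w-Tz|\ge|z|-|Tz|\ge0$.
- If $s>2$, then $|Tw|\ge|Tz|>|z|$, so $|z-Tw|\ge|Tz|-|z|$. Also $V(w)\ge V(z)$.

In both cases $\Phi(z,w)\ge\Phi(z,w_0)$. Since $w_0$ is a limit of points with $|w|<|z|$, (19) follows.

**Step 3: proof of (a).** Fix $0<\tau_1<\tau_2<\tau$ and $0<\theta'<\theta<\Psi(\tau_1)$. Then $J\le\tau_1$ on $\{V\le\theta\}$.

By (19) and compactness, the annulus $\{\theta_0/2\le V\le\theta\}$ is covered by finitely many balls $O_i$ centred in it, each with a partner ball $O_i'$ such that
$$\sup_{O_i\times O_i'}\Phi<\tau_2,\qquad\sup_{O_i'}V<\inf_{O_i}V.$$
Put $\Sigma=\ell\{V\le\theta\}$. Then $\ell O_i'\subset\Sigma$, and for small $h$,
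$$S_{\theta'/\varepsilon}\subset\Sigma\subset S_{\theta_0/\varepsilon}\cup\bigcup_i\ell O_i.$$

By (17) there is $\sigma>0$ such that, for small $h$, $y\in\ell O_i$ and $y'\in\ell O_i'$,
$$m_h(y,y')\ge e^{-\tau_2/\varepsilon},\qquad\rho(y)\le e^{-\sigma/\varepsilon}\rho(y').$$
Hence, for bounded $f$,
$$f(y)^2\rho(y)\le2e^{\tau_2/\varepsilon}(f(y)-f(y'))^2\rho(y)m_h(y,y')+2e^{-\sigma/\varepsilon}f(y')^2\rho(y').$$
Integrate over $\ell O_i\times\ell O_i'$ and divide by the volume of $\ell O_i'$, which exceeds $1$ for small $h$:
$$\int_{\ell O_i}f^2d\mu\le4e^{\tau_2/\varepsilon}\mathcal E_h(f)+Ce^{-\sigma/\varepsilon}\int_\Sigma f^2d\mu.$$

Sum over $i$ and add the bound of Lemma 8(1) for $S_{\theta_0/\varepsilon}$. The left side then dominates $\int_\Sigma f^2d\mu$ and absorbs the last terms. So (13) holds with $E=\theta'/\varepsilon$ and $A=Ce^{\tau_2/\varepsilon}$.

Since $\zeta_h\ge e^{-C/h}$ and $\varepsilon/h\to0$, we have $\varepsilon\log A'\le\tau_2+o(1)$. Therefore $k/A'\ge e^{c/\varepsilon}$ in Lemma 7, and $\liminf(-\varepsilon\log D_h)\ge\theta'$. Let $\theta'\uparrow\Psi(\tau_1)$ and then $\tau_1\uparrow\tau$. Together with (18) and continuity at $\tau$, this proves (a).

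**Step 4: computing $\Psi(0)$ for $p\ge4$.** Let $z\neq0$, $s=|z|^{p-2}$ and $u=1-s$. Then $z-T(Tz)=s(1+u|u|^{p-2})z$, so
$$V(Tz)-V(z)+\frac{|z-T(Tz)|^2}4=|z|^pF(s),\qquad F(s)=\frac{|u|^p-1}p+\frac s4\big(1+u|u|^{p-2}\big)^2.\tag{20}$$
The equation $\Phi(z,w)=0$ forces $w=Tz$. So $J(z)=0$ if and only if $F(s)\le0$.

For $0<s<1$, differentiation gives, with $m=p-1$,
$$F'(s)=\frac{(1-u^m)^2}4\Big(1-2m\cdot\frac{u^{-1}-1}{u^{-m}-1}\cdot\frac{1+u^m}{1-u^m}\Big).$$
Both fractions inside the parentheses increase with $u\in(0,1)$, the first by convexity of $t\mapsto t^m$. Their product increases strictly from $0$ to $\infty$. So on $[0,1]$ the function $F$ first decreases strictly and then increases strictly.

Moreover $F(0)=0$, $F(1)=\frac14-\frac1p\ge0$ and $F'(1)=\frac14$. Therefore $F$ has exactly one root $s_p$ in $(0,1]$. It is negative on $(0,s_p)$ and positive just to the right of $s_p$. This gives $\Psi(0)=s_p^{p/(p-2)}/p$.

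**Step 5: proof of (b).** Let $0<\theta<\Psi(0)$. We show that the levels $E_h=\theta/\varepsilon$ are admissible. By (7), it suffices to consider points $y$ with $\theta_0/\varepsilon<U(y)\le\theta/\varepsilon$. For small $h$, these have the form $y=\ell z$ with $z$ in a fixed compact subset of $\{0<|z|^{p-2}<s_p\}$.

On the event $|\xi|\le h^{-1/4}$, the proposal $y'$ from $y$ satisfies $y'/\ell=Tz+o(1)$ uniformly. By (4), (17) and (20), uniformly on this event,
$$\varepsilon G=|z|^pF(|z|^{p-2})+o(1)<0,\qquad\frac{U(y')}{U(y)}=(1-|z|^{p-2})^p+o(1)\le1-c.$$
So the proposal is accepted and reduces $U$ by a fixed factor.

The complementary event has probability $o(1)$. On it, the restricted chain still has energy at most $E_h\le(\theta/\theta_0)U(y)$. Hence $P_{h,E_h}U(y)\le(1-c/2)U(y)$ for small $h$, which proves admissibility.

Proposition 6 now gives
$$D_h(n,x)\le C\sqrt{U(x)}\,e^{-\lambda nh/2}+e^{-(\theta-o(1))/\varepsilon}.$$
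If $nh\varepsilon\to\infty$, the first term is negligible, so $\liminf(-\varepsilon\log D_h)\ge\theta$. Let $\theta\uparrow\Psi(0)$ and combine with (18) at $\tau=0$. ∎
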